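\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cube}[1]{\{0,1\}^{#1}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\val}{val}

\title[Optimal quadratizations]{Optimal quadratizations: Attaining the counting bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quadratization of a real function on $\{0,1\}^n$ is a quadratic polynomial in $n+m$ Boolean variables whose minimum over the last $m$ variables is the given function. Anthony, Boros, Crama, and Gruber showed that the worst-case value of $m$ has order $2^{n/2}$. When products of two auxiliary variables are forbidden, they placed its order between $2^n/n$ and $2^n\log n/n$. We find the asymptotics in both cases: the first quantity is $\sqrt2\cdot2^{n/2}+O(n)$ and the second is $(1+o(1))2^n/n$. More generally, lowering the degree to $k$ takes $(k!\,2^n)^{1/k}+O(n)$ auxiliary variables, uniformly in $k$.
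\end{abstract}

\maketitle

\section{The Cost of Lowering the Degree}

Minimization of a pseudo-Boolean function $f\colon\cube n\to\RR$ is a basic problem of discrete optimization \cite{BH02}. Many methods for it accept only quadratic objectives, among them graph cuts in computer vision \cite{Ish11} and quantum annealing \cite{BOA13}. Rosenberg \cite{Ros75} observed that any objective can be made quadratic by adding variables, and it is natural to ask how many are needed. We state the question for an arbitrary target degree.

\begin{definition}
A \emph{degree-$k$ reformulation} of $f\colon\cube n\to\RR$ with $m$ \emph{auxiliary variables} is a real polynomial $g(x,y)$ of degree at most $k$ such that
\begin{equation}\label{eq:min}
   f(x)=\min_{y\in\cube m}g(x,y)\qquad\text{for all }x\in\cube n .
\end{equation}
For $k=2$ it is called a \emph{quadratization}. A quadratization is \emph{$y$-linear} if it contains no product of two auxiliary variables.
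\end{definition}

Let $Q_k(n)$ be the least $m$ such that every function on $\cube n$ has a degree-$k$ reformulation with $m$ auxiliary variables. Let $L(n)$ be the corresponding number for $y$-linear quadratizations.

The study of these numbers was begun by Anthony, Boros, Crama, and Gruber \cite{ABCG17}. By counting the coefficients of $g$ they proved that $Q_2(n)=\Omega(2^{n/2})$ and $L(n)=\Omega(2^n/n)$, and by explicit constructions they showed that
$$
   Q_2(n)\le 2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor},\qquad L(n)=O(2^n\log n/n).
$$
Special classes of functions need far fewer variables; see \cite{ABCG16,BCR20} for symmetric functions.

Neither construction can reach the counting bound. The first splits the variables into two halves and introduces a variable for each monomial in either half. Only the products between the two groups carry the bulk of the coefficients of $f$, which loses a factor of at least $\sqrt2$. The second rests on one-sided coverings of the cube, in which a set covers its supersets with one more element. The logarithm can be removed from the size of such coverings \cite{CEK02,Pik25}, but a factor of $2-o(1)$ remains, because a typical set has only about $n/2$ such supersets.

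We show that both counting bounds are asymptotically exact. Our first result applies to every degree.

\begin{theorem}\label{thm:general}
For $n\ge20$ and $2\le k\le n$,
$$
   (k!\,2^n)^{1/k}-n-k\;\le\; Q_k(n)\;\le\;(k!\,2^n)^{1/k}+n+k+1 .
$$
In particular, $Q_2(n)=\sqrt2\cdot2^{n/2}+O(n)$.
\end{theorem}

For quadratizations in an odd number of variables, the upper bound can be sharpened.

\begin{theorem}\label{thm:odd}
For odd $n\ge3$,
$$
   2^{(n+1)/2}-n-1\;\le\; Q_2(n)\;\le\;2^{(n+1)/2}+2 .
$$
\end{theorem}

Our last result closes the gap in the $y$-linear case.

\begin{theorem}\label{thm:linear}
As $n\to\infty$,
$$
   L(n)=(1+o(1))\frac{2^n}{n}.
$$
If $n+1\ge4$ is a power of two, then $\bigl|L(n)-2^n/(n+1)\bigr|\le n^2$.
\end{theorem}

\begin{remark}\hspace{0em}
\begin{itemize}[leftmargin=*]
\item Since $(k!\,2^n)^{1/k}\ge (k/e)2^{n/k}$, Theorem~\ref{thm:general} determines $Q_k(n)$ up to a factor $1+o(1)$ whenever $k=o(n)$.
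\item The lower bounds hold for all functions outside a finite union of proper subspaces. The theorems therefore describe almost every function, as well as the worst one.
\item In each construction, the minimizing value of $y$ can be taken to depend on $x$ alone and not on $f$. \hfill$\lhd$
\end{itemize}
\end{remark}

To prove Theorems~\ref{thm:general} and~\ref{thm:odd}, we label the points of the cube by $k$-subsets of the auxiliary variables, so that the product of the variables in a label becomes the indicator function of a point. The task is to enforce this labeling by a polynomial of degree $k$ with few extra variables, which we do in Section~\ref{sec:general}. To prove Theorem~\ref{thm:linear}, we assign one variable to each ball of a covering code. This produces $f$ only up to a large error term. In Section~\ref{sec:linear} we cancel the error at negligible cost by choosing a code with many translation symmetries.

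\section{Preliminaries}

We identify $\cube n$ with $\FF_2^n$ when convenient and write $d(x,c)$ for the Hamming distance. For fixed $c$, this is a real affine function of $x$ on the cube. The integer with binary expansion $x$ is denoted by $\val(x)$. For a set $Y$ of indices, $\ind Y$ is its indicator vector and $y^Y\coloneqq\prod_{i\in Y}y_i$. All variables are Boolean, so all polynomials may be taken multilinear.

The lower bounds come from the dimension argument of \cite{ABCG17}. We repeat it in order to keep track of the constants.

\begin{lemma}\label{lem:count}
Let $\mathcal G$ be a linear space of polynomials in $(x,y)$ with $\dim\mathcal G<2^n$. The functions of the form \eqref{eq:min} with $g\in\mathcal G$ lie in a finite union of proper subspaces of $\RR^{\cube n}$. Consequently,
$$
   \sum_{i=0}^k\binom{n+Q_k(n)}{i}\ge2^n,\qquad 1+\frac{n(n+1)}2+(n+1)L(n)\ge2^n .
$$
\end{lemma}

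\begin{proof}
If \eqref{eq:min} holds, then $f(x)=g(x,s(x))$ for some map $s\colon\cube n\to\cube m$. There are finitely many such maps. For each of them, the functions $g(x,s(x))$ with $g\in\mathcal G$ form a subspace of dimension less than $2^n$. A real vector space is not a finite union of proper subspaces, so the two inequalities follow by counting the monomials allowed in $g$.
\end{proof}

Our upper bounds on $Q_k(n)$ use the penalty method of \cite{Ros75} in the following form.

\begin{lemma}\label{lem:penalty}
Let $P(x,y)$ be a polynomial of degree at most $k$ that is nonnegative on $\cube{n+m}$. Suppose that for every $x\in\cube n$:
\begin{enumerate}
\item there is exactly one $s(x)\in\cube m$ with $P(x,s(x))=0$, and
\item there is a polynomial $e_x$ of degree at most $k$ that equals $1$ at $(x,s(x))$ and $0$ at $(x',s(x'))$ for all $x'\ne x$.
\end{enumerate}
Then $Q_k(n)\le m$.
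\end{lemma}

\begin{proof}
Given $f$, put $g=\sum_{x}f(x)e_x+\Lambda P$. Then $g(x,s(x))=f(x)$ for every $\Lambda$. At the finitely many other points $P$ is positive, so for large $\Lambda$ the value of $g$ there exceeds $\max f$.
\end{proof}

A $y$-linear quadratization has the form $p(x)+\sum_{j=1}^m y_j\ell_j(x)$, where $p$ has degree at most two and each $\ell_j$ is affine. Thus $f$ has one with $m$ auxiliary variables if and only if
\begin{equation}\label{eq:hinge}
   f(x)=p(x)+\sum_{j=1}^m\min\{0,\ell_j(x)\}
\end{equation}
for some such $p$ and $\ell_j$. In particular, the number of variables needed for a sum of functions is at most the sum of the numbers needed for the terms. We will use a simple form of the results of \cite{ABCG16} on symmetric functions.

\begin{lemma}\label{lem:symmetric}
Let $A\subseteq\{1,\dots,n\}$ and let $\varphi\colon\{0,\dots,n\}\to\RR$. The function $\varphi\bigl(\sum_{i\in A}x_i\bigr)$ has a $y$-linear quadratization with $n-1$ auxiliary variables.
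\end{lemma}

\begin{proof}
Choose $\Gamma$ so large that $\psi(t)\coloneqq\varphi(t)-\Gamma t^2$ satisfies
$$
   \gamma_j\coloneqq2\psi(j)-\psi(j-1)-\psi(j+1)\ge0,\qquad j=1,\dots,n-1 .
$$
For $t\in\{0,\dots,n\}$ we have
$$
   \psi(t)=\psi(0)+t\bigl(\psi(1)-\psi(0)\bigr)+\sum_{j=1}^{n-1}\min\{0,\gamma_j(j-t)\},
$$
because the two sides agree at $t=0,1$ and have the same second differences. Adding $\Gamma t^2$ and substituting $t=\sum_{i\in A}x_i$ gives an expression of the form \eqref{eq:hinge}.
\end{proof}

\section{Reformulations of Degree $k$}\label{sec:general}

In this section we prove Theorems~\ref{thm:general} and~\ref{thm:odd}. Fix integers $M\ge k\ge2$. We write subsets of $\{1,\dots,M\}$ as increasing sequences, and order the subsets of each size lexicographically.

\subsection{Reading the head of a label}

\begin{definition}
The \emph{head} of a $k$-subset $Y$ is the set $Y^-\coloneqq Y\setminus\{\max Y\}$.
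\end{definition}

The head of $Y$ is the first of its $(k-1)$-subsets in lexicographic order. The next lemma shows that a penalty of degree $k$ can copy an arbitrary function of the head into a register $z$. It combines two devices. Geometrically decreasing weights, as in the standard representation of a decision list by a threshold function, single out the head. The resulting minimum is not zero, but it depends only on $Y$, so the coefficient of $y^Y$ can absorb it.

\begin{lemma}\label{lem:select}
Let $\gamma$ be any map from the $(k-1)$-subsets of $\{1,\dots,M\}$ to $\cube b$. There is a polynomial $S(y,z)$ of degree at most $k$ such that, for every $k$-subset $Y$ and every $z\in\cube b$,
$$
   S(\ind Y,z)\ge0,\quad\text{with equality if and only if }z=\gamma(Y^-).
$$
\end{lemma}

\begin{proof}
List the $(k-1)$-subsets in lexicographic order as $H_1,H_2,\dots$, and put
$$
   T(y,z)\coloneqq\sum_j2^{-j}\,y^{H_j}\,d(z,\gamma(H_j)).
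$$
This polynomial has degree at most $k$. Let $y=\ind Y$ and $Y^-=H_j$. All terms before the $j$th vanish. If $z$ differs from $\gamma(H_j)$ in some coordinate, then flipping that coordinate lowers the $j$th term by $2^{-j}$. It raises the sum of the finitely many later terms by less than $2^{-j}$. Hence $\gamma(Y^-)$ is the unique minimizer of $T(\ind Y,\cdot)$.

Let $\mu_Y$ be the minimum value, and define
$$
   S(y,z)\coloneqq T(y,z)-\sum_{|Y|=k}\mu_Y\,y^Y .
$$
At $y=\ind Y$ the last sum equals $\mu_Y$, which proves the lemma.
\end{proof}

\subsection{Labeling the cube}

Let $\rho(Y)\in\{0,\dots,\binom Mk-1\}$ be the position of the $k$-subset $Y$ in lexicographic order, as in enumerative coding \cite{Cov73}. The \emph{label} of $x\in\cube n$ will be the set $Y(x)$ with $\rho(Y(x))=\val(x)$. Sets with the same head are consecutive, and are ordered by their largest element. Therefore
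\begin{equation}\label{eq:offset}
   G(Y^-)\coloneqq\rho(Y)-\sum_{i\in Y}i+kM
\end{equation}
depends only on the head of $Y$. In other words, $\rho(Y)$ is an affine function of $\ind Y$ plus a function of the head.

\begin{proposition}\label{prop:label}
If $\binom Mk\ge2^n$ and $2^b\ge2^n+kM$, then $Q_k(n)\le M+b$.
\end{proposition}

\begin{proof}
If $\rho(Y)<2^n$, then $0\le G(Y^-)<2^b$. For the head $H$ of such a set, let $\gamma(H)\in\cube b$ be the binary expansion of $G(H)$. For all other $(k-1)$-subsets $H$, put $\gamma(H)=0$. Let $S$ be the polynomial given by Lemma~\ref{lem:select}. With auxiliary variables $y\in\cube M$ and $z\in\cube b$, define
\begin{align*}
   P(x,y,z)\coloneqq{}&\Lambda\Bigl(\sum_{i=1}^My_i-k\Bigr)^2+S(y,z)+\sum_{\substack{|Y|=k\\ \rho(Y)\ge2^n}}y^Y\\
   &+\Bigl(\val(x)-\val(z)-\sum_{i=1}^Mi\,y_i+kM\Bigr)^2 .
\end{align*}
Its degree is at most $k$. Choose $\Lambda$ so large that $P>0$ whenever the weight of $y$ differs from $k$.

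Now let $y=\ind Y$ with $|Y|=k$. The first term of $P$ is zero and the other three are nonnegative. The second and third vanish exactly when $z=\gamma(Y^-)$ and $\rho(Y)<2^n$. In that case, by \eqref{eq:offset}, the fourth equals $(\val(x)-\rho(Y))^2$.

Thus, for each $x$, the polynomial $P$ has exactly one zero, namely $y=\ind{Y(x)}$ and $z=\gamma(Y(x)^-)$. Distinct points have distinct labels of the same size, so the monomials $e_x\coloneqq y^{Y(x)}$ satisfy condition (2) of Lemma~\ref{lem:penalty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $R\coloneqq(k!\,2^n)^{1/k}$ and $N\coloneqq n+Q_k(n)$. By Lemma~\ref{lem:count},
$$
   2^n\le\sum_{i=0}^k\binom Ni\le\binom{N+k}k\le\frac{(N+k)^k}{k!}.
$$
Hence $N+k\ge R$, which is the lower bound.

For the upper bound take $M\coloneqq\lceil R\rceil+k-1$. Then $\binom Mk\ge\lceil R\rceil^k/k!\ge2^n$. Moreover $R\le k2^{n/2}$, so for $n\ge20$,
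$$
   kM\le k(R+k)\le2n^22^{n/2}\le2^n .
$$
Proposition~\ref{prop:label} therefore applies with $b=n+1$ and gives $Q_k(n)\le R+k+n+1$.
\end{proof}

\subsection{An odd number of variables}

When $k=2$ and $n$ is odd, the register can be replaced by the original variables. The reason is that the edges of a complete graph on two groups of vertices form two triangular arrays and one rectangular array, and the two triangles fit together into a square.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
With $N=n+Q_2(n)$, Lemma~\ref{lem:count} gives $2^{n+1}\le N^2+N+2\le(N+1)^2$. This is the lower bound.

Put $h\coloneqq2^{(n-1)/2}$ and write $x=(u,v,t)$, where $t$ is a bit and $u,v\in\cube{(n-1)/2}$. We identify $u$ and $v$ with integers in $\{0,\dots,h-1\}$. For $0\le i\le2h$ define
$$
   \alpha(i)\coloneqq\begin{cases}i,&i<h,\\2h-1-i,&h\le i<2h,\\0,&i=2h,\end{cases}
   \qquad
   \beta(i)\coloneqq\begin{cases}i,&i<h,\\0,&i=h,\\2h-i,&i>h.\end{cases}
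$$
Consider the map that sends a pair $i<j$ to $(u,v)=(\alpha(i),\beta(j))$. It takes
\begin{enumerate}
\item the pairs with $j<h$ bijectively onto the points with $u<v$;
\item the pairs with $i\ge h$ bijectively onto the points with $u\ge v$;
\item the pairs with $i<h<j$ bijectively onto all points $(u,v)$.
\end{enumerate}
Assigning $t=0$ in the first two cases and $t=1$ in the third, we obtain a bijection between these pairs and $\cube n$. The only pairs not used are $\{i,h\}$ with $i<h$.

Apply Lemma~\ref{lem:select} with $k=2$ to the index set $\{0,\dots,2h\}$, once in its usual order and once in the reverse order. We obtain quadratic polynomials $S_1(y,u)$ and $S_2(y,v)$. At $y=\ind{\{i,j\}}$ with $i<j$ they are nonnegative, and they vanish exactly when $u=\alpha(i)$ and $v=\beta(j)$, respectively. With one further auxiliary bit $z$, put
$$
   P\coloneqq\Lambda\Bigl(\sum_{i=0}^{2h}y_i-2\Bigr)^2+S_1(y,u)+S_2(y,v)+\sum_{i<h}y_iy_h+\Bigl(\sum_{i<h}y_i-t-2z\Bigr)^2 .
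$$
For large $\Lambda$, this polynomial is nonnegative and vanishes only when $y$ is the indicator of a used pair. The last square forces $t$ to be the parity of the number of elements of the pair that are less than $h$, and it determines $z$. So for each $x$ there is exactly one zero, whose $y$-part is the pair $\{i,j\}$ corresponding to $x$. Lemma~\ref{lem:penalty} applies with $e_x=y_iy_j$ and $m=2h+2$.
\end{proof}

\section{Quadratizations from Covering Codes}\label{sec:linear}

We now turn to Theorem~\ref{thm:linear}. Let $B(c)$ denote the Hamming ball of radius one about $c$.

\begin{definition}
A set $C\subseteq\FF_2^n$ is a \emph{covering code} if the balls $B(c)$, $c\in C$, cover $\FF_2^n$. It is \emph{$r$-periodic} if it is a union of cosets of a linear subspace of codimension at most $r$.
\end{definition}

\subsection{Cancelling the error term}

A ball $B(c)$ is an affine basis of $\RR^n$, and a hyperplane separates it from the rest of the cube. Cueto, Morton, and Sturmfels \cite{CMS10} used this fact, together with packing and covering codes, to study the dimension of restricted Boltzmann machines. Mont\'ufar and Rauh \cite{MR17} used one-sided stars to obtain universal machines with $O(2^n\log n/n)$ hidden units.

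In our setting, the balls of a covering code give an open set of functions, but not all functions. The following proposition supplies the missing step.

\begin{proposition}\label{prop:code}
If $C\subseteq\FF_2^n$ is an $r$-periodic covering code, then
$$
   L(n)\le|C|+(n-1)2^r .
$$
\end{proposition}

\begin{proof}
For each $x$ choose $c(x)\in C$ with $x\in B(c(x))$. Let $f$ be given. For $c\in C$, let $a_c$ be the affine function whose values on $B(c)$ are
$$
   a_c(x)=\begin{cases}f(x),&c(x)=c,\\0,&c(x)\ne c.\end{cases}
$$
For large $\Lambda$, each function $\ell_c(x)\coloneqq a_c(x)+\Lambda\bigl(2d(x,c)-3\bigr)$ is negative on $B(c)$ and positive on the rest of the cube. Therefore
\begin{equation}\label{eq:error}
   f(x)=\sum_{c\in C}\min\{0,\ell_c(x)\}+\Lambda F(x),\qquad
   F(x)\coloneqq\sum_{c\in C\cap B(x)}\bigl(3-2d(x,c)\bigr).
\end{equation}

Let $K\subseteq\FF_2^n$ be a subspace of codimension at most $r$ with $C+K=C$. Translation by an element of $K$ preserves both $C$ and the Hamming distance, so it preserves $F$. The Fourier transform of $F$ is thus supported on $K^\perp$:
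$$
   \Lambda F(x)=\sum_{w\in K^\perp}\Lambda\widehat F(w)\,(-1)^{w\cdot x}.
$$
There are at most $2^r$ terms, and the term indexed by $w$ is a function of the integer $\sum_{i:\,w_i=1}x_i$. By Lemma~\ref{lem:symmetric}, each term needs at most $n-1$ auxiliary variables. Substituting into \eqref{eq:error} gives an expression of the form \eqref{eq:hinge} with the required number of summands.
\end{proof}

\subsection{Periodic coverings of every length}

Kabatyanskii and Panchenko \cite{KP88} constructed covering codes of size $(1+o(1))2^n/n$; see also \cite{CHLL97}. We need their codes to be periodic, so we go through a version of the construction.

\begin{lemma}\label{lem:KP}
For every $\varepsilon>0$ and all sufficiently large $n$, there is an $(n/2)$-periodic covering code in $\FF_2^n$ of size at most $(1+\varepsilon)2^n/n$.
\end{lemma}

\begin{proof}
Call $|C|(n+1)/2^n$ the \emph{density} of a code $C$ of length $n$. By the prime number theorem, we can fix an integer $a\ge5$ and an odd prime $q<2^a$ such that
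$$
   1\le\theta\coloneqq\frac{2^a-1}{q-1}<1+\varepsilon .
$$
Let $\sigma\colon\FF_2^{2^a-1}\to\FF_2^a$ be the syndrome map of the binary Hamming code. Flipping one bit can change $\sigma$ to any other value. Fix a surjection $\pi\colon\FF_2^a\to\FF_q$.

\smallskip
\noindent(1) \emph{Initial codes.} For $s\ge1$ put $t\coloneqq(q^s-1)/(q-1)$ and $n_s\coloneqq(2^a-1)t=\theta(q^s-1)$. Let $v_1,\dots,v_t$ span the $t$ one-dimensional subspaces of $\FF_q^s$. Split $x\in\FF_2^{n_s}$ into blocks $x^{(1)},\dots,x^{(t)}$ of length $2^a-1$, and define
$$
   \Phi(x)\coloneqq\sum_{i=1}^t\pi\bigl(\sigma(x^{(i)})\bigr)\,v_i\in\FF_q^s .
$$
If $\tau\ne\Phi(x)$, then $\tau-\Phi(x)$ is a multiple of some $v_i$. Flipping a suitable bit of the $i$th block then changes the value of $\Phi$ to $\tau$. So every fiber of $\Phi$ is a covering code.

The smallest fiber has density at most $(n_s+1)/q^s\le\theta$. Since $\Phi$ depends only on the $t$ syndromes, this fiber is $at$-periodic. Also $at\le n_s/4$, because $a\ge5$.

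\smallskip
\noindent(2) \emph{Doubling.} Given an $r$-periodic covering code $C$ of length $\ell$, consider
$$
   C'\coloneqq\Bigl\{\Bigl(\sum_iu_i,\;u,\;u+c\Bigr)\Bigm| u\in\FF_2^\ell,\ c\in C\Bigr\}\subseteq\FF_2^{2\ell+1}.
$$
It has the same density as $C$ and is $(r+1)$-periodic. To check that it is a covering code, take a point $(x_0,u,v)$. If $u+v\in C$, it suffices to correct $x_0$. Otherwise, flipping some coordinate $i$ of $u+v$ gives an element of $C$. We then flip $v_i$ if $x_0$ is the parity of $u$, and $u_i$ if it is not.

After $j$ doublings of an initial code we have an $(n_s/4+j)$-periodic covering code of length $2^j(n_s+1)-1$ and density at most $\theta$.

\smallskip
\noindent(3) \emph{Padding.} We have $\log_2(n_s+1)=\log_2\theta+s\log_2q+o(1)$ as $s\to\infty$, and $\log_2q$ is irrational. The numbers $\log_2(n_s+1)$ are therefore dense modulo $1$. Given $\delta>0$, some finite set of them meets every arc of length $\delta$ in $\RR/\mathbb Z$. Hence, for every large $n$, one of the lengths $\ell$ obtained in step (2) satisfies
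$$
   2^{-\delta}n\le\ell+1\le n .
$$
Take the product of the corresponding code with $\FF_2^{n-\ell}$. The result is a covering code of size at most $2^\delta\theta\,2^n/n$, and it is $(n/4+\log_2n)$-periodic. It remains to choose $\delta$ with $2^\delta\theta\le1+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Lemma~\ref{lem:count} gives
$$
   L(n)\ge\frac{2^n-1}{n+1}-\frac n2 .
$$
By Proposition~\ref{prop:code} and Lemma~\ref{lem:KP}, for every $\varepsilon>0$ and all large $n$,
$$
   L(n)\le(1+\varepsilon)\frac{2^n}n+n2^{n/2}.
$$
These bounds prove the first assertion. If $n=2^r-1$, the Hamming code is an $r$-periodic covering code of size $2^n/(n+1)$. Proposition~\ref{prop:code} then gives $L(n)\le2^n/(n+1)+n^2-1$, which together with the lower bound proves the second.
\end{proof}

\section{Examples}

\begin{example}
For $n=3$, the labeling in the proof of Theorem~\ref{thm:odd} uses eight of the ten pairs in $\{0,\dots,4\}$:
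$$
\begin{array}{c|cccccccc}
   \text{pair}&01&23&24&34&03&04&13&14\\\hline
   (u,v,t)&010&110&100&000&011&001&111&101
\end{array}
$$
On the zero set of the penalty, the monomial $y_2y_4$, for instance, is the indicator function of the point $100$. \hfill$\lhd$
\end{example}

Table~\ref{tab:values} compares our bounds on $Q_2(n)$ with the construction that splits the variables into halves. For that construction we count only the monomials of degree at least two in each half, which gives $2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-n-2$ auxiliary variables.

\begin{table}[ht]
\centering
\begin{tabular}{rrrr}
\toprule
$n$&Lower bound&This paper&Splitting into halves\\
\midrule
9&23&34&37\\
15&241&258&367\\
20&1428&1470&2026\\
21&2027&2050&3049\\
30&46311&46373&65504\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds on $Q_2(n)$. The lower bounds come from Lemma~\ref{lem:count}. Our upper bounds come from Theorem~\ref{thm:odd} for odd $n$ and from Proposition~\ref{prop:label} for even $n$.}
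\label{tab:values}
\end{table}

\section{Concluding remarks}

\subsection{Exact values}
We have not determined $Q_2(n)$ exactly: our bounds differ by $n+3$ for odd $n$ and by about $2n$ for even $n$. Our constructions store no values of $f$ in the coefficients of the products $x_iy_j$, whereas Lemma~\ref{lem:count} counts those coefficients. Is the bound of that lemma attained for all large $n$?

\subsection{Size of the coefficients}
The weights in Lemma~\ref{lem:select} span a very wide range. For $k=2$ this can be avoided at a cost of $O(n^2)$ variables.

Take $M$ minimal with $\binom M2\ge2^n$, and index $y$ by $0,\dots,M-1$. Introduce $\lceil\log_2M\rceil$ bits for each of three integers $I,J,D$. For each product of two bits $a,b$ of $I$ or of $J$, introduce a variable $z$ with Rosenberg's penalty $ab-2(a+b)z+3z$, which is nonnegative and vanishes exactly when $z=ab$. In these variables the equations
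\begin{gather*}
   \sum_iy_i=2,\qquad\sum_ii\,y_i=I+J,\qquad\sum_ii^2y_i=I^2+J^2,\\
   J=I+D+1,\qquad2\val(x)=J(J-1)+2I
\end{gather*}
are linear. The last two determine $I<J<M$ from $x$, with distinct pairs for distinct $x$, and the first three force $y=\ind{\{I,J\}}$. Adding the squared residuals to the Rosenberg penalties gives a polynomial $P$ that satisfies Lemma~\ref{lem:penalty}. It has $\sqrt2\cdot2^{n/2}+O(n^2)$ auxiliary variables and integer coefficients of $O(n)$ bits.

\subsection{Functions of bounded degree}
For functions of fixed degree $d\ge3$, the dimension argument shows that a quadratization may need $\Omega(n^{d/2})$ auxiliary variables \cite{ABCG17}. Introducing a variable for every monomial of degree at most $\lceil d/2\rceil$ shows that $O(n^{\lceil d/2\rceil})$ suffice. Our labelings treat each point of the cube separately and give nothing in this range. In particular, we do not know whether cubic functions need about $n^{3/2}$ auxiliary variables, about $n^2$, or something in between.

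\end{document}
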